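# A clock and one bit suffice for all Muller objectives in countable MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step counter and one bit of memory are known to suffice for parity objectives in countable Markov decision processes (MDPs). We prove the same bound for every bounded Borel function of the set of colours seen infinitely often, even with infinitely many colours. One deterministic strategy is ε-optimal from all states and optimal wherever an optimal strategy exists. For every Muller condition with finitely many colours, we also determine exactly when memoryless deterministic, finite-memory and Markov strategies suffice.

## 1. Introduction

### 1.1 Definitions

We use the model of the source paper [1]. An MDP has a countable set $S$ of states, each controlled or random, and each with at least one successor. A random state has a probability distribution whose support is its set of successors. Branching may be infinite. General strategies may use randomization and the whole history.

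For a bounded Borel payoff $\varphi$ on plays $X_0X_1\cdots$, put $\mathrm{val}_s(\varphi)=\sup_\sigma\mathbb E^\sigma_s\varphi$. A strategy is *ε-optimal* from $s$ if it obtains at least $\mathrm{val}_s(\varphi)-\varepsilon$, and *optimal* if it obtains $\mathrm{val}_s(\varphi)$. We identify events with their indicators.

An *MD* strategy is memoryless and deterministic. A *Markov* strategy uses only the current state and time. A *deterministic 1-bit Markov* strategy maps each *configuration* $(n,b,s)\in\mathbb N\times\{0,1\}\times S$ to the next value of the bit and, if $s$ is controlled, to a successor of $s$.

Let $A_1,A_2,\ldots\subseteq S$ be arbitrary sets. A state *has colour* $i$ if it lies in $A_i$, so it may have several colours or none. Define $Z=(Z_1,Z_2,\ldots)\in\{0,1\}^\omega$ by
$$Z_i=1\iff X_n\in A_i\text{ for infinitely many }n .$$
A **Muller payoff** is a payoff $f=g(Z)$, where $g:\{0,1\}^\omega\to[0,1]$ is Borel. It is *antitone* if $z\le z'$ coordinatewise implies $g(z)\ge g(z')$. Up to rescaling, Muller payoffs include:

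- parity, Rabin, Streett and Muller conditions;
- their versions with countably many priorities or pairs;
- all Borel conditions on the set of states visited infinitely often;
- all bounded Borel functions of the limsups and liminfs of countably many state rewards.

### 1.2 Best previous results

The literature is cited from memory, and claims of novelty are to the best of my knowledge.

Kiefer, Mayr, Shirmohammadi and Wojtczak [1] determined which parity objectives admit MD strategies and which need infinite memory. Kiefer, Mayr, Shirmohammadi and Totzke [2] showed that, for ε-optimal Büchi, Markov strategies do not suffice but 1-bit Markov strategies do.

The state of the art is [3], by the latter authors. **For parity objectives with finitely many colours, deterministic 1-bit Markov strategies suffice for ε-optimality, and for optimality when it is attainable.** That paper also classifies all levels of the parity hierarchy.

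Some particular objectives with infinitely many colours have been treated separately: transience [4], and limsup and liminf objectives [5]. For finite state spaces, Hill [6] obtained ε-optimal Markov strategies for all shift- and permutation-invariant payoffs.

For a general Muller condition with $d$ colours, one can apply [3] to the product with a parity automaton. This gives a step counter plus a number of memory modes that grows factorially with $d$. For general Muller payoffs with infinitely many colours, it gives no bound.

### 1.3 New results

**Theorem 1.** Let $f$ be a Muller payoff on a countable MDP, and let $\varepsilon>0$. There is a deterministic 1-bit Markov strategy that, started in any configuration $(n,b,s)$,

1. obtains at least $\mathrm{val}_s(f)-\varepsilon$, and
2. obtains $\mathrm{val}_s(f)$ if $s$ has an optimal strategy.

If $f$ is antitone, a deterministic Markov strategy achieves the same.

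The bound is tight. Already for Büchi objectives, the bit cannot be dropped [2] and the counter cannot be replaced by finite memory [1].

For the second result, let $\emptyset\ne\mathcal F\subsetneq 2^{\{1,\dots,d\}}$. The associated Muller objective is $\{i\le d:Z_i=1\}\in\mathcal F$. Call the sets in $\mathcal F$ winning (W) and the others losing (L). Say that $\mathcal F$ *has pattern LWL* if there is a chain $I_1\subset I_2\subset I_3$ whose members are losing, winning and losing, in this order. Define the patterns LW and WL likewise. Write (∪) for the property that the losing sets are closed under binary union.

A class of strategies *suffices* if it contains the required strategies for every MDP of the given branching type, every choice of $A_1,\dots,A_d$, and every initial state. Optimal strategies are required only where they exist.

**Theorem 2.** Deterministic 1-bit Markov strategies suffice for every $\mathcal F$. Each class below suffices if and only if the stated condition holds.

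| Requirement | Branching | MD | Finite memory | Markov |
|---|---|---|---|---|
| ε-optimal | finite | no LW | no LW | no LW |
| ε-optimal | arbitrary | never | never | no LW |
| optimal | finite | no LWL, and (∪) | no LWL | no LWL |
| optimal | arbitrary | no WL, and (∪) | no WL | no LWL |

All positive statements hold with deterministic strategies. The negative statements in the last two columns hold even for randomized strategies.

For parity conditions, this recovers the classifications in [1] and [3].

**Method and credit.** A Muller objective can be won in many ways, possibly uncountably many, and one bit cannot record which way is being pursued. The main new tool, Lemma 4, shows that at small cost this information can be read from the current state. Section 5 iterates the lemma to reduce any Muller payoff to a co-Büchi-type payoff.

Using one bit to record a visit during an epoch comes from [2]. Lemma 5 is essentially known [3, 5], and its proof uses Ornstein's technique [7] as adapted in [4]. Section 6 uses the "thrifty and equalizing" principle of Dubins and Savage [8]. The lower bounds in Theorem 2 come from known examples.

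## 2. Preliminaries

A payoff is *tail* if deleting the first state of a play does not change it. Muller payoffs are tail. Let $\mathcal H_n$ be the σ-field of the history up to time $n$. We use two standard facts.

- If $\varphi$ is tail, then $\mathbb E^\sigma[\varphi\mid\mathcal H_n]$ is the payoff of the residual strategy from $X_n$, so it is at most $\mathrm{val}_{X_n}(\varphi)$. The value of a controlled state is the supremum of its successors' values, and that of a random state is their weighted average. Hence $\mathrm{val}_{X_n}(\varphi)$ is a supermartingale under every strategy.
- *Lévy's law:* $\mathbb E[Y\mid\mathcal H_n]\to Y$ almost surely, for every bounded Borel function $Y$ of the play.

For a set $B$ of transitions, let $\mathrm{Safe}_m(B)$ be the event that $(X_n,X_{n+1})\notin B$ for all $n\ge m$. Let $\mathrm{Safe}(B)$ be the event that $B$ is never used, and let $\mathrm{Fin}(B)=\bigcup_m\mathrm{Safe}_m(B)$.

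**Lemma 3.** Let $E$ be a tail event. Under every strategy, almost surely on $E\cap\mathrm{Fin}(B)$,
$$\mathrm{val}_{X_n}(E\cap \mathrm{Safe}(B))\to1 .$$

*Proof.* For $n\ge m$,
$$\mathrm{val}_{X_n}(E\cap\mathrm{Safe}(B))\ge\mathbb P(E\cap\mathrm{Safe}_n(B)\mid\mathcal H_n)\ge\mathbb P(E\cap\mathrm{Safe}_m(B)\mid\mathcal H_n).$$
By Lévy's law, the last term tends to 1 almost surely on $E\cap\mathrm{Safe}_m(B)$. Take the union over $m$. ∎

## 3. Reading the outcome from the current state

**Lemma 4 (labelling).** Let $(E_\lambda)_{\lambda\in\Lambda}$ be countably many disjoint tail events, all contained in $\mathrm{Fin}(B)$. Let the numbers $q_\lambda\in[0,1]$ take finitely many values, and let $\delta>0$. Then there is a map $\ell:S\to\Lambda\cup\{\bot\}$ with the following property. Put
$$E'_\lambda=E_\lambda\cap\{\ell(X_n)=\lambda\text{ for all large }n\},\qquad
\varphi=\sum_\lambda q_\lambda1_{E_\lambda},\qquad \varphi'=\sum_\lambda q_\lambda1_{E'_\lambda}.$$
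Then, for every state $s$,
$$\mathrm{val}_s(\varphi')\ge\mathrm{val}_s(\varphi)-\delta,\qquad
\mathrm{val}_s(\varphi'1_{\mathrm{Safe}(B)})\ge\mathrm{val}_s(\varphi1_{\mathrm{Safe}(B)})-\delta .$$

*Proof.* **The labelling.** Since the $q_\lambda$ take finitely many values, $\Lambda$ has a well-order such that $\lambda\prec\mu$ implies $q_\lambda\ge q_\mu$. Place $\bot$ above all labels. Choose $\delta_\lambda>0$ with $\sum_\lambda\delta_\lambda\le\delta/2$.

Call $\lambda$ *available* at $s$ if some strategy $\sigma_{s,\lambda}$ from $s$ achieves $E_\lambda\cap\mathrm{Safe}(B)$ with probability greater than $1-\delta_\lambda$. Let $\ell(s)$ be the least available label, or $\bot$ if there is none. By Lemma 3, under every strategy,
$$\text{almost surely on }E_\lambda,\quad \ell(X_n)\preceq\lambda\text{ for all large }n.\tag{1}$$

**Playing from a labelled state.** For $\ell(s)\ne\bot$, define a strategy $\rho_s$ as follows. Begin an *attempt* for $\ell(s)$ by following $\sigma_{s,\ell(s)}$. Whenever an attempt for $\lambda$ reaches a state $s'$ with $\ell(s')\prec\lambda$, abandon it and begin an attempt for $\ell(s')$, following $\sigma_{s',\ell(s')}$. The attempted labels strictly decrease. So each label is attempted at most once, and every play has a final attempt.

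Say that an attempt for $\lambda$ *fails* if it uses a transition of $B$, or if it is final and the play is not in $E_\lambda$. Condition on a history at which this attempt begins, in a state $s'$. The subsequent play, stopped at abandonment, has the same law as the correspondingly stopped play under $\sigma_{s',\lambda}$. Failure is determined by this stopped play, and it excludes $E_\lambda\cap\mathrm{Safe}(B)$. So its conditional probability is at most $\delta_\lambda$.

Thus no attempt fails, with probability at least $1-\delta/2$. In that case the play lies in $E_\lambda\cap\mathrm{Safe}(B)$, where $\lambda\preceq\ell(s)$ is the label of the final attempt. That attempt never meets a label below $\lambda$. By (1), the play therefore almost surely lies in $E'_\lambda$. Since $q_\lambda\ge q_{\ell(s)}$,
$$\mathbb E_s^{\rho_s}[\varphi'1_{\mathrm{Safe}(B)}]\ge q_{\ell(s)}-\delta/2.\tag{2}$$

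**Playing from any state.** Given an initial state and a strategy $\sigma$, let $\theta$ be the first time $n$ such that
$$\ell(X_n)\neq\bot\quad\text{and}\quad q_{\ell(X_n)}\ge\mathbb E^\sigma[\varphi\mid\mathcal H_n]-\delta/2 .$$
By (1) and Lévy's law, $\theta<\infty$ almost surely on each $E_\lambda$. Hence $\varphi=0$ almost surely on $\{\theta=\infty\}$.

Let $\sigma'$ follow $\sigma$ until time $\theta$ and then follow $\rho_{X_\theta}$. For any event $Q\subseteq\{\theta<\infty\}$ determined by the history up to $\theta$, inequality (2) gives
$$\mathbb E^{\sigma'}[1_Q\,\varphi'\,1_{\mathrm{Safe}_\theta(B)}]\ge\mathbb E^\sigma[1_Q(q_{\ell(X_\theta)}-\delta/2)]\ge\mathbb E^\sigma[1_Q\,\varphi]-\delta .$$
For the first claim, take $Q=\{\theta<\infty\}$. For the second, take the event that $\theta<\infty$ and $B$ is not used before time $\theta$. In both cases, finish by taking the supremum over $\sigma$. ∎

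## 4. A payoff with good MD strategies

An MDP is *layered* if $S=\bigsqcup_{n\ge0}S_n$ and all transitions from $S_n$ lead to $S_{n+1}$. In a layered MDP, we index a play starting in $S_m$ as $X_mX_{m+1}\cdots$.

The *unfolding* of an MDP is the layered MDP on $S\times\mathbb N$ that records the time. Its MD strategies are the deterministic Markov strategies of the original MDP.

**Lemma 5.** In a layered MDP, let $q:S\to[0,1]$, and let $B$ be a set of transitions containing every transition $(s,s')$ with $q(s)\ne q(s')$. Put $\psi=\lim_nq(X_n)$ on $\mathrm{Fin}(B)$, and $\psi=0$ elsewhere. For every $\varepsilon>0$:

(a) some MD strategy is ε-optimal for $\mathrm{Safe}(B)$ from every state;

(b) some MD strategy is ε-optimal for $\psi$ from every state.

*Proof.* **A fixed deadline.** Fix $N$. For a play starting in layer $m$, put $N'=\max(m,N)$ and
$$\psi_N=q(X_{N'})\,1_{\mathrm{Safe}_{N'}(B)} .$$
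Let $\kappa(s,s')=0$ if $(s,s')\in B$ and $s$ lies in a layer $\ge N$, and let $\kappa(s,s')=1$ otherwise. Then $\psi_N(ss'\cdots)=\kappa(s,s')\psi_N(s'\cdots)$.

Hence $u(s)=\mathrm{val}_s(\psi_N)$ is the supremum of $\kappa(s,s')u(s')$ over successors at a controlled state, and its weighted average at a random state. At each controlled $s\in S_n$, choose a successor $\pi(s)$ within $\varepsilon2^{-n-1}$ of the supremum. By induction on $n$, for every $s\in S_m$,
$$\mathbb E_s^\pi\Big[u(X_n)\prod_{i=m}^{n-1}\kappa(X_i,X_{i+1})\Big]\ge u(s)-\varepsilon .$$
For $n\ge N'$ we have $u(X_n)\le q(X_n)$, and $q(X_n)=q(X_{N'})$ whenever the product is nonzero. Letting $n\to\infty$ gives $\mathbb E_s^\pi\psi_N\ge u(s)-\varepsilon$. The case $N=0$, $q\equiv1$ proves (a).

Moreover, $\psi_N\uparrow\psi$. So from each *fixed* state, MD strategies come arbitrarily close to the value of $\psi$. This also holds in any MDP obtained by restricting the controller's choices.

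**All states at once.** Enumerate the states as $s_1,s_2,\ldots$ and put $\eta_m=\varepsilon2^{-m-1}$, assuming $\varepsilon\le1$. We define successive restrictions $M_0,M_1,\ldots$ of the given MDP $M_0$. Let $v_m$ be the value of $\psi$ in $M_m$.

Choose an MD strategy $\pi$ in $M_{m-1}$ whose payoff $w(s)=\mathbb E_s^\pi\psi$ satisfies $w(s_m)\ge v_{m-1}(s_m)-\eta_m^2$. Let $G=\{v_{m-1}-w\le\eta_m\}$. Obtain $M_m$ by fixing the choices of $\pi$ on $G$.

Any strategy of $M_{m-1}$ can be changed to follow $\pi$ forever from its first visit to $G$, at a loss of at most $\eta_m$. Thus $v_m\ge v_{m-1}-\eta_m$ everywhere.

Under $\pi$, the process $(v_{m-1}-w)(X_n)$ is a nonnegative supermartingale. By the maximal inequality, the play from $s_m$ leaves $G$ with probability at most $\eta_m$. So *every* strategy of $M_m$ obtains from $s_m$ at least
$$w(s_m)-\eta_m\ \ge\ v_0(s_m)-\sum_{i\le m}\eta_i-\eta_m^2\ \ge\ v_0(s_m)-\varepsilon .$$
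A choice, once fixed, never changes. Hence some MD strategy is legal in all the $M_m$, and it proves (b). ∎

## 5. Uniform ε-optimality

**Proposition 6.** For every Muller payoff $f=g(Z)$ and every $\varepsilon>0$, some deterministic 1-bit Markov strategy is ε-optimal from every configuration. If $f$ is antitone, the bit is not needed.

We prove this with error $6\varepsilon$. Pass to the unfolding, which does not change values. Enumerate its states as $s_1,s_2,\ldots$. Write $v(s)=\mathrm{val}_s(f)$ and $\delta_k=\varepsilon2^{-k}$.

### Step 1. Compact sets of outcomes

Choose an ε-optimal strategy from each $s_m$, and let $\nu_m$ be the resulting law of $Z$. Put $\nu=\sum_m2^{-m}\nu_m$.

The Borel function $g_0=\varepsilon\lfloor g/\varepsilon\rfloor$ has finite range. Apply inner regularity of $\nu$ repeatedly inside each of its level sets. This gives countably many disjoint compact sets $K_j\subseteq\{0,1\}^\omega$ such that $\nu(\bigcup_jK_j)=1$ and $g_0$ has a constant value $q_j$ on $K_j$. Put
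$$E_0=\Big\{Z\in\bigcup_jK_j\Big\},\qquad f_0=\sum_jq_j1_{\{Z\in K_j\}} .$$
Every $\nu_m$ is concentrated on $\bigcup_jK_j$. Therefore $\mathrm{val}_s(f_0)\ge v(s)-2\varepsilon$ for all $s$.

### Step 2. Labels of increasing precision

Write $z|k$ for the prefix of $z$ of length $k$, and let $\Lambda_k=\{(j,z|k):z\in K_j\}$. The *true $k$-label* of a play with $Z\in K_j$ is $(j,Z|k)$.

Starting from $E_0$ and $B_0=\emptyset$, we construct decreasing tail events $E_k$ and transition sets $B_k$ with $E_k\subseteq\mathrm{Fin}(B_k)$. We write $f_k=f_01_{E_k}$.

For $k\ge1$, partition $E_{k-1}$ according to the true $k$-label. Apply Lemma 4 to this partition, with weights $q_{(j,w)}=q_j$, transition set $B_{k-1}$ and error $\delta_k$. We obtain a labelling $\ell_k$ with values in $\Lambda_k\cup\{\bot\}$. Let $E_k$ consist of the plays in $E_{k-1}$ on which $\ell_k(X_n)$ equals the true $k$-label for all large $n$.

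Call a transition $(s,s')$ *$k$-good* if there is $(j,w)\in\Lambda_k$ such that, for all $1\le i\le k$,
$$\ell_i(s)=\ell_i(s')=(j,w|i),\qquad\text{and}\qquad w_i=0\ \Rightarrow\ s\notin A_i .$$
Let $B_k$ be the set of transitions that are not $k$-good. On a play in $E_k$, the labels $\ell_1,\dots,\ell_k$ are eventually true, and each $A_i$ with $i\le k$ and $Z_i=0$ is eventually avoided. So $E_k\subseteq\mathrm{Fin}(B_k)$, as required.

Lemma 4 gives, for all $s$ and $k$,
$$\mathrm{val}_s(f_k)\ge v(s)-3\varepsilon,\tag{3}$$
$$\mathrm{val}_s(f_{k+1}1_{\mathrm{Safe}(B_k)})\ge\mathrm{val}_s(f_k1_{\mathrm{Safe}(B_k)})-\delta_{k+1}.\tag{4}$$

Define $q(s)=q_j$ if $\ell_1(s)$ has first component $j$, and $q(s)=0$ if $\ell_1(s)=\bot$. Every $k$-good transition preserves $\ell_1$, and hence $q$.

### Step 3. Epochs

Fix a sequence $c(1),c(2),\ldots$ with $1\le c(k)\le k$ in which every positive integer occurs infinitely often. Times $t_1<t_2<\cdots$ will be chosen in Step 4. *Epoch $k$* consists of the times $t_k\le n<t_{k+1}$. A play *passes* epoch $k$ if both of the following hold.

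- **(i)** The transition $(X_n,X_{n+1})$ is $k$-good for every $n$ in the epoch. In particular, $\ell_k$ has a constant value $(j,w)$ during the epoch.
- **(ii)** If $w_{c(k)}=1$, then $X_n\in A_{c(k)}$ for some $n$ in the epoch.

Define the tail payoff $\psi=\lim_nq(X_n)$ on plays that pass all but finitely many epochs, and $\psi=0$ on other plays.

**Claim A.** For any choice of the times, $\psi\le f$ on every play.

*Proof.* Suppose the play passes every epoch $k\ge k_0$, with label $(j_k,w^k)$. The state $X_{t_{k+1}}$ ends a $k$-good transition and begins a $(k+1)$-good one. Hence
$$(j_k,w^k)=\ell_k(X_{t_{k+1}})=(j_{k+1},w^{k+1}|k).$$
So all the $j_k$ equal one index $j$, and the $w^k$ are prefixes of one sequence $z$. Each $w^k$ extends to an element of the closed set $K_j$, so $z\in K_j$.

If $z_i=0$, then (i) shows that $A_i$ is avoided in all epochs $k\ge\max(i,k_0)$. If $z_i=1$, then (ii) shows that $A_i$ is visited in every epoch $k\ge k_0$ with $c(k)=i$. Therefore $Z=z$, and $f=g(z)\ge q_j=\psi$. ∎

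### Step 4. Choosing the times

**Claim B.** The times can be chosen so that $\mathrm{val}_s(\psi)\ge v(s)-5\varepsilon$ for all $s$.

*Proof.* For $m\le k$, let $P_{m,k}$ be the event of passing epochs $m,\dots,k-1$. It is determined by time $t_k$, and $P_{k,k}$ is the sure event. Put
$$Y_{m,k}=f_k\,1_{P_{m,k}}\,1_{\mathrm{Safe}_{t_k}(B_k)} .$$
By induction on $k$, we choose $t_k$, at least as large as the layer of $s_k$, and strategies $\sigma_{m,k}$ from $s_m$ for $m\le k$, such that
$$\mathbb E_{s_m}^{\sigma_{m,k}}Y_{m,k}>a_{m,k}:=v(s_m)-4\varepsilon-\sum_{i\le k}\delta_i .\tag{5}$$
In addition, $\sigma_{m,k+1}$ will agree with $\sigma_{m,k}$ before time $t_k$.

Suppose stage $k\ge0$ is complete; stage 0 requires nothing. We show that, for each $m\le k+1$, a suitable strategy satisfies (5) at stage $k+1$ for all sufficiently large $t_{k+1}$.

*The case $m=k+1$.* By (3), choose $\sigma_{m,k+1}$ with $\mathbb Ef_{k+1}>v(s_m)-4\varepsilon$. Since $E_{k+1}\subseteq\mathrm{Fin}(B_{k+1})$, we have $Y_{m,k+1}\uparrow f_{k+1}$ as $t_{k+1}\to\infty$. Monotone convergence gives (5).

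*The case $m\le k$.* Follow $\sigma_{m,k}$ until time $t_k$. Then switch to a strategy that is nearly optimal for $f_{k+1}1_{\mathrm{Safe}(B_k)}$ from the current state. By (4) and the strictness of (5), this can be done so that the resulting strategy $\sigma_{m,k+1}$ satisfies
$$\mathbb E\,Y'>a_{m,k+1},\qquad\text{where }Y'=f_{k+1}\,1_{P_{m,k}}\,1_{\mathrm{Safe}_{t_k}(B_k)} .$$

Consider a play with $Y'>0$. All its transitions from time $t_k$ on are $k$-good, so $\ell_k$ is constant from then on. The play lies in $E_k$, so this constant is the true $k$-label. Thus, if (ii) demands a visit to $A_{c(k)}$, the play makes infinitely many such visits. It therefore passes epoch $k$ once $t_{k+1}$ is large enough. The play also lies in $E_{k+1}$, so it satisfies $\mathrm{Safe}_{t_{k+1}}(B_{k+1})$ once $t_{k+1}$ is large enough.

Hence $\liminf Y_{m,k+1}\ge Y'$ pointwise as $t_{k+1}\to\infty$, and Fatou's lemma gives (5).

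There are only finitely many $m\le k+1$, so one $t_{k+1}$ serves them all. This completes the induction.

Now fix $m$. Let $\sigma_m$ be the strategy that agrees with $\sigma_{m,k}$ before time $t_k$, for every $k\ge m$. If $Y_{m,k}>0$, then $\ell_1$ is constant from time $t_m$ on and equals the true 1-label. Therefore
$$Y_{m,k}\le q(X_{t_m})1_{P_{m,k}} .$$
The right side is determined by time $t_k$, so (5) yields
$$\mathbb E^{\sigma_m}_{s_m}[q(X_{t_m})1_{P_{m,k}}]\ge v(s_m)-5\varepsilon .$$
As $k\to\infty$, the integrand decreases to a limit that is at most $\psi$. The claim follows. ∎

### Step 5. One bit checks the epochs

Take the product of the unfolding with a bit $b$, updated as follows on leaving a state $s$ of layer $n$.

- If $t_k\le n<t_{k+1}-1$ for some $k$, the new bit is 1 exactly when $b=1$ or $s\in A_{c(k)}$.
- Otherwise, the new bit is 0.

The product is layered. The bit is a function of its initial value and the history, so Claim B holds at every product state.

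Call a product transition from $(s,b)$ to $(s',b')$ at time $n$ *faulty* in each of these cases:

- $n<t_1$;
- $n$ lies in epoch $k$ and $(s,s')\in B_k$;
- $n=t_{k+1}-1$, $\ell_k(s)=(j,w)$ with $w_{c(k)}=1$, $b=0$, and $s\notin A_{c(k)}$.

An epoch that begins after the start of the play is passed exactly when it contains no faulty transition. Non-faulty transitions preserve $q$. So $\psi$ has the form required by Lemma 5, with $B$ the set of faulty transitions.

Lemma 5(b) gives an MD strategy of the product that is ε-optimal for $\psi$ everywhere. This is a deterministic 1-bit Markov strategy of the original MDP. By Claims A and B, it is $6\varepsilon$-optimal for $f$ from every configuration.

If $g$ is antitone, keep the same times and delete requirement (ii). This can only increase $\psi$, so Claim B still holds. The proof of Claim A now gives $Z\le z$, and so still $f\ge g(z)\ge\psi$. The third kind of faulty transition disappears, and Lemma 5 applies to the unfolding without a bit. This proves Proposition 6. ∎

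## 6. Optimal strategies

**Corollary 7.** Let $W$ be an event whose indicator is a Muller payoff, and suppose $\inf_s\mathrm{val}_s(W)>0$. Then some deterministic 1-bit Markov strategy achieves $W$ almost surely from every configuration. In the antitone case, the bit is not needed.

*Proof.* By Proposition 6, some such strategy achieves $W$ with probability at least a constant $\alpha>0$ from every configuration. Since $W$ is tail, $\mathbb P(W\mid\mathcal H_n)\ge\alpha$ for all $n$. Lévy's law gives $1_W\ge\alpha$ almost surely. ∎

**Proof of Theorem 1.** Let $v(s)=\mathrm{val}_s(f)$, and let $O$ be the set of states that have an optimal strategy.

Suppose $\sigma$ is optimal from $s$. Let $p$ be the distribution of the next state, and let $\sigma_{s'}$ be the residual strategy at $s'$. Then
$$v(s)=\sum_{s'}p(s')\,\mathbb E_{s'}^{\sigma_{s'}}f\le\sum_{s'}p(s')v(s')\le v(s).$$
So $\sigma_{s'}$ is optimal whenever $p(s')>0$. If $s$ is controlled, every such $s'$ also has $v(s')=v(s)$.

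We therefore obtain an MDP $M_O$ on $O$ by keeping all transitions from random states of $O$, and the value-preserving controlled transitions within $O$. By induction, optimal strategies stay in $M_O$, and their residual strategies are almost surely optimal.

Put $h=\limsup_nv(X_n)$ and $W=\{f\ge h\}$. Under an optimal strategy, $v(X_n)=\mathbb E[f\mid\mathcal H_n]\to f$ almost surely. So $W$ has value 1 at every state of $M_O$.

Add the sets $\{v>r\}$, for rational $r\in[0,1]$, as new colours. Then
$$h=\sup\big(\{0\}\cup\{r:\ \{v>r\}\text{ is visited infinitely often}\}\big).$$
This is a monotone Borel function of the enlarged vector $Z$. Hence $1_W$ is a Muller payoff, and it is antitone if $f$ is. Corollary 7 gives a strategy $\tau_0$ of the required type that achieves $W$ almost surely from every configuration of $M_O$.

Under every strategy of $M_O$, the process $v(X_n)$ is a bounded martingale. So from any configuration with state $s\in O$,
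$$\mathbb E^{\tau_0}f\ge\mathbb E^{\tau_0}h=v(s).$$

Finally, let $\tau_\varepsilon$ be given by Proposition 6. Use the rules of $\tau_0$ at states of $O$, and those of $\tau_\varepsilon$ elsewhere. After entering $O$, this strategy stays there and obtains the full value, whatever the time and the bit. It is therefore optimal on $O$, and at least as good as $\tau_\varepsilon$ everywhere. ∎

## 7. Proof of Theorem 2

The statement about 1-bit Markov strategies follows from Theorem 1. For the table, we use the following published results.

- **(R1)** [1, Theorem 1, Proposition 2, Theorem 4; the Büchi case is credited there to Krčál.] Randomized finite-memory strategies do not suffice for ε-optimal Büchi or optimal $\{1,2,3\}$-parity, even with finite branching. With infinite branching, they suffice for neither ε-optimal nor optimal co-Büchi.
- **(R2)** [2, 3] Randomized Markov strategies do not suffice for ε-optimal Büchi or optimal $\{1,2,3\}$-parity, even with finite branching.
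- **(R3)** [1, Theorems 12 and 16] For Büchi objectives, one MD strategy is optimal from all states that have an optimal strategy. With finite branching, the same holds for $\{0,1,2\}$-parity.
- **(R4)** [1, Theorem 19] With finite branching, co-Büchi objectives have ε-optimal MD strategies.
- **(R5)** [1, Lemmas 6 and 8] For a tail event $W$ in an MDP $M$, there is a *conditioned MDP* $M_*$. Its states are those of $M$ that have positive value and an optimal strategy, and its transitions are among those of $M$. Every state of $M_*$ is almost surely winning. Every strategy $\sigma$ of $M_*$, extended arbitrarily to $M$, satisfies $\mathbb P^\sigma_{M,s}(W)\ge\mathrm{val}_{M,s}(W)\cdot\mathbb P^\sigma_{M_*,s}(W)$ for all states $s$ of $M_*$.

### 7.1 Necessity

Suppose $I_1\subset I_2\subset I_3$ has pattern LWL. In an MDP with a $\{1,2,3\}$-parity objective, give each state of priority $p$ exactly the colours in $I_p$. The set of colours seen infinitely often is then $I_p$, where $p$ is the largest priority seen infinitely often. So the Muller objective coincides with the parity objective.

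In the same way, LW encodes Büchi and WL encodes co-Büchi. Every $\mathcal F$ under consideration has pattern LW or WL: compare $\emptyset$ with a set of the opposite status. Thus (R1) and (R2) give all the necessary conditions except (∪).

If (∪) fails, take losing sets $I,J$ whose union is winning. Let an uncoloured controlled state have two successors, coloured $I$ and $J$, both leading straight back to it. Alternating between them wins, while both MD strategies lose.

### 7.2 A decomposition

Assume from now on that $\mathcal F$ has no LWL. This holds in every positive case of the table. Let $W$ be the Muller event.

Let $\mathcal D$ be the family of sets all of whose subsets are winning, and $\mathcal U$ the family of sets all of whose supersets are winning. The absence of LWL means that $\mathcal F=\mathcal D\cup\mathcal U$.

Let $I_1,\dots,I_r$ be the maximal losing sets, and put $T_i=\bigcup_{a\le d,\ a\notin I_i}A_a$. Write $\mathsf{GF}\,T$ for the event that $T$ is visited infinitely often. The event defined by $\mathcal U$ is
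$$U=\bigcap_{i=1}^r\mathsf{GF}\,T_i .$$
If (∪) holds, then $r=1$.

Apply Lemma 4, without unfolding, to the events "the set of colours seen infinitely often is $I$", for $I\in\mathcal F$. Use weights 1, $B=\emptyset$ and error $\delta$. Call a transition $(s,s')$ *calm* if $\ell(s)=\ell(s')\in\mathcal D$ and all colours of $s$ belong to $\ell(s)$. Let $C$ be the event that from some time on all transitions are calm.

Then $C\subseteq W$. Moreover, the event $E'_I$ of Lemma 4 lies in $C$ if $I\in\mathcal D$, and in $U$ if $I\in\mathcal U$. Hence
$$C\cup U\subseteq W,\qquad \mathrm{val}_s(C\cup U)\ge\mathrm{val}_s(W)-\delta\quad\text{for all }s.\tag{6}$$

To apply results about state colours to $C$, subdivide each transition by a fresh random state. This preserves values, finite branching and MD strategies. It turns $C$ into a co-Büchi objective, $C\cup U$ into a Muller objective, and each $C\cup\mathsf{GF}\,T_i$ into a $\{0,1,2\}$-parity objective.

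### 7.3 Sufficiency for ε-optimality

If there is no LW, the payoff is antitone, so Markov strategies suffice by Theorem 1. In this case the full set of colours is losing, so $U=\emptyset$. With finite branching, (6) and (R4) therefore give ε-optimal MD strategies.

### 7.4 Sufficiency for optimality

By (R5), we may assume that every state is almost surely winning, and it is enough to win almost surely. Apply Section 7.2 to this MDP with $\delta=1/2$. By (6) and Corollary 7, $C\cup U$ can be achieved almost surely from every state.

**Finite-memory and MD strategies.** With finite branching, (R3) gives MD strategies $\pi_i$ that achieve $C\cup\mathsf{GF}\,T_i$ almost surely from every state. With arbitrary branching and no WL, we have $W=U$, and (R3) gives MD strategies $\pi_i$ that achieve even $\mathsf{GF}\,T_i$ almost surely from every state.

In either case, follow $\pi_i$ until $T_i$ is visited, and then advance $i$ cyclically. If the index advances infinitely often, $U$ holds. Otherwise the play eventually follows one $\pi_i$ and avoids $T_i$, so $C$ holds almost surely. This strategy has $r$ memory modes, and it is MD if (∪) holds.

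**Markov strategies.** We adapt the two-threshold argument of [1]. Pass to the unfolding. By Lemma 5(a), there is an MD strategy $\pi$ that is $1/4$-optimal from every state for using only calm transitions. Let $u(s)$ be its probability of doing so from $s$, and put
$$G=\{u\ge1/3\},\qquad H=\{u\ge2/3\}.$$
By Lemma 3, under every strategy, almost every play in $C$ eventually stays in $H$. Let $M'$ be the MDP obtained by fixing $\pi$ on $G$.

First, under every strategy of $M'$,
$$\mathsf{GF}\,H\subseteq C\quad\text{up to a null set}.\tag{7}$$
To see this, let $s\in H$, and let $\alpha$ be the probability from $s$ of staying in $G$ and using only calm transitions. This probability is the same for all strategies of $M'$. Stopping at the first exit from $G$ gives $2/3\le u(s)\le\alpha+(1-\alpha)/3$, so $\alpha\ge1/2$. Thus $\mathbb P(C\mid\mathcal H_n)\ge1/2$ whenever $X_n\in H$. Lévy's law gives (7).

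Second, each event $\mathsf{GF}(H\cup T_i)$ has value at least $1/3$ at every state of $M'$. Indeed, follow an almost surely winning strategy for $C\cup U$ until $G$ is visited, and then follow $\pi$. Almost every play that avoids $G$ lies outside $C$, and hence in $U$. After a visit to $G$, the event $C$, and with it $\mathsf{GF}\,H$, has conditional probability at least $1/3$.

By Corollary 7 and (R3), there are therefore MD strategies $\pi'_i$ of $M'$ that achieve $\mathsf{GF}(H\cup T_i)$ almost surely from every state.

Let $i(k)$ cycle through $1,\dots,r$, and enumerate the states of layer 0. Use $\pi'_{i(k)}$ on the layers $n_k\le n<n_{k+1}$, where $n_1=0$. Choose $n_{k+1}$ so large that, from each of the first $k$ states of layer 0, the set $H\cup T_{i(k)}$ is visited in this interval with probability at least $1-2^{-k}$.

By the Borel–Cantelli lemma, from every state of layer 0, almost surely every $H\cup T_i$ is visited infinitely often. Then either $U$ or $\mathsf{GF}\,H$ holds, so by (6) and (7) the play is almost surely winning. The strategy is MD in the unfolding, and hence deterministic Markov in the original MDP. ∎

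## 8. General ω-regular objectives

Suppose an objective is recognized by a deterministic automaton with $N$ states and any Muller acceptance condition on its states. Applying Theorem 1 to the product shows that a step counter and $2N$ memory modes suffice, however complex the acceptance condition is.

Some dependence on the automaton is unavoidable, so Theorem 1 does not extend to all tail objectives. Consider repeated rounds in which a random state moves uniformly to one of $k$ request states. The play then enters a common controlled state, from which the controller picks one of $k$ response states. The objective is that the response matches the request in all but finitely many rounds.

Remembering the request wins surely. With a step counter and $m<k$ memory modes, the conditional probability of a match in any round is at most
$$\frac1k\sum_{\text{modes }\mu}\ \sum_{i=1}^k\mathbb P(\text{response }i\mid\mu)=\frac mk<1 ,$$
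so the objective is achieved with probability 0.
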